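\documentclass[pre,reprint,twocolumn,amsmath,amssymb,a4paper]{revtex4-1}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Localized structures in bistable systems with nonlocal spatial coupling:\\ Exact existence thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spatial eigenvalues indicate where a bistable system with nonlocal coupling may form localized structures, but they do not decide whether such structures exist. We address this question for the real Ginzburg-Landau equation, with no truncation of the kernel and no small parameter. For any rapidly decaying repulsive kernel we prove that the Belyakov-Devaney transition is the exact threshold. Up to it there is no localized structure of any width or amplitude. Beyond it, and up to the coupling strength of the quadruple zero point, there are infinitely many stable ones, except possibly on a set of strengths of Hausdorff dimension zero. For the Gaussian kernel there are no exceptions. The main tool is an identity which makes the Fourier transform of the front slope positive even when the front oscillates. It also applies to kernels that change sign and to the sixth order equation that unfolds the sextuple zero. In that equation we show that the crossover is a sharp boundary for the existence of arbitrarily wide two-front structures.
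\end{abstract}

\maketitle

\section{Introduction}

Fronts between two equivalent homogeneous steady states (HSSs) interact through their tails. When the tails oscillate, two fronts may lock and form a localized structure (LS) \cite{Coullet87}. Gelens {\it et al.} found numerically that a repulsive nonlocal coupling produces LSs in this way in the real Ginzburg-Landau equation (GLE), which has none when the coupling is local \cite{Gelens10}.

Colet, Mat\'{\i}as, Gelens and Gomila \cite{PartI} gave a general description of the effect, applied to specific kernels in Ref.~\cite{PartII}. They showed that the region where the leading spatial eigenvalues are complex is bounded by a modulational instability (MI), a Belyakov-Devaney (BD) transition and a crossover. These boundaries are organized by points of higher codimension, among them a quadruple zero (QZ), a cusp and a sextuple zero (SZ). That analysis is linear. It leaves open whether a stable front exists, whether its tail contains the leading eigenvalues, and whether there are LSs outside the region.

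Such questions have been answered for the fourth order extended Fisher-Kolmogorov equation, which has no LSs when its spatial eigenvalues are real \cite{vdBerg00} and infinitely many when they are complex \cite{Kalies96,Kalies98}. Multifront states are also known for the FitzHugh-Nagumo system, whose steady states correspond to an exponential kernel \cite{ChenSere}. In both cases the spatial dynamics is four-dimensional. For general kernels it is infinite-dimensional and, to our knowledge, the available results are partial. Fronts have been obtained by minimization for kernels of indefinite sign \cite{Bates05} and for higher order equations \cite{BatesRen}. Center manifolds describe solutions of small amplitude \cite{FayeScheel}. Laws of motion for distant fronts have been derived under assumptions on the spectrum and the tail of the front \cite{EiIshii}. These assumptions are hard to verify in the regime of interest, since an oscillating front is outside the reach of the maximum principle.

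Here we prove the required properties of the front and obtain exact thresholds. For repulsive kernels we show that LSs are absent up to the BD transition, and that infinitely many stable ones exist for almost every coupling strength between the BD and QZ values. For a Gaussian kernel of width $\sigma$ and strength $s$, with gain $\mu$ and $0<\eta\equiv-s\sigma^2/2\le1$, LSs exist if and only if
\begin{equation}
\mu\sigma^2>\eta-1-\ln\eta\,.
\label{Eq::gauss}
\end{equation}
The boundary of (\ref{Eq::gauss}) is the BD line computed in Ref.~\cite{PartII}. The new statement is that this line decides the nonlinear problem. We also obtain the nonlinear counterpart of the crossover.

Section \ref{Sect::System} introduces the equations and Sect.~\ref{Sect::comparison} gives a comparison argument. In Sect.~\ref{Sect::front} we construct a stable nondegenerate front, and in Sect.~\ref{Sect::pinning} we derive the interaction between two such fronts. Sections \ref{Sect::BD} and \ref{Sect::crossover} treat the BD transition and the crossover. Section \ref{Sect::discussion} summarizes the scenario and its limits.

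\section{System}
\label{Sect::System}

We consider the nonlocal GLE
\begin{equation}
\partial_tA=\mu A-A^3+\partial_{xx}A+s\,(K*A-M_0A)\,,
\label{Eq::GLE}
\end{equation}
where $\mu>0$, the kernel $K$ is real and even, and $M_j=\int x^jK\,dx$. We write $\hat K(k)=\int Ke^{-ikx}dx$. We assume that $Ke^{a\abs{x}}$ is integrable for some $a>0$, and that $\hat K$ extends to a meromorphic function which stays bounded as $\abs{\re k}\to\infty$ in each horizontal strip. The kernel is {\it rapidly decaying} if $Ke^{a\abs{x}}$ is integrable for every $a$, in which case both assumptions hold. Gaussian, Mexican-hat and compactly supported kernels are examples. The coupling is {\it repulsive} if $K\ge0$, $K\ne0$ and $s<0$.

We also consider the equation whose dispersion relation is the unfolding of the SZ in Ref.~\cite{PartI},
\begin{equation}
\partial_tA=\mu A-A^3-\alpha\,\partial_x^2A+\beta\,\partial_x^4A+\partial_x^6A\,.
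\label{Eq::sixth}
\end{equation}

Rescaling $A$, $x$ and $t$ we set $\mu=1$. Steady states, always understood to be bounded, then solve
\begin{equation}
\cD A=A-A^3\,,
\label{Eq::steady}
\end{equation}
where $\cD$ multiplies the Fourier transform by a symbol $m(k)$ of order $2d$:
\begin{align}
m(k)&=k^2+s[M_0-\hat K(k)] && (d=1),\\
m(k)&=-\alpha k^2-\beta k^4+k^6 && (d=3).
\end{align}
For $d=3$ it is convenient to allow any positive coefficient of $k^6$. The spatial eigenvalues of the HSSs $A=\pm1$ are the zeros of
\begin{equation}
\Delta(\lambda)=-2-m(-i\lambda)\,,
\end{equation}
and the leading ones are those closest to the imaginary axis.

We call $m$ {\it admissible} if
\begin{equation}
n(k)\equiv m(k)/k\quad\text{is nondecreasing.}
\label{Eq::admissible}
\end{equation}
Since $n(0)=0$, an admissible $m$ is nonnegative and nondecreasing in $\abs{k}$. Convex symbols are admissible, so for Eq.~(\ref{Eq::GLE}) it suffices that $\abs{s}\int x^2\abs{K}dx\le2$. For repulsive coupling this is the range $s\ge s_{\rm QZ}=-2/M_2$, which ends at the strength of the QZ point. From now on $m$ is admissible.

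A {\it front} is a steady state $U$ with $U(\pm\infty)=\pm1$. A LS is a nonconstant steady state with the same limit, $1$ or $-1$, at both ends. Taking this limit to be $-1$, the dynamics is the gradient flow of
\begin{equation}
\cF[A]=\tfrac12\langle A+1,\cD(A+1)\rangle+\tfrac14\int(1-A^2)^2dx\,,
\end{equation}
where $\langle\,,\rangle$ is the $L^2$ product. We call a LS {\it stable} if, up to translations, it is a strict local minimum of $\cF$ in the Sobolev norm $H^d$.

Let $G$ be the Green function, $\hat G=1/(m+2)$, so that $\int G=1/2$. Let $a_0>0$ be the smaller of the exponential decay rate of $K$ and the distance from the leading eigenvalues to the imaginary axis. Shifting the Fourier contour shows that $G$ and $G'$ are integrable against $e^{a\abs{x}}$ for $a<a_0$. Equation (\ref{Eq::steady}) is equivalent to
\begin{equation}
A=G*f(A)\,,\qquad f(A)=3A-A^3\,,
\label{Eq::integral}
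\end{equation}
so all derivatives of a steady state are bounded. With $\rho=1-A^2$ and $Q=2A\cD A-\cD(A^2)$, Eq.~(\ref{Eq::steady}) also gives
\begin{equation}
(\cD+2)\rho=2\rho^2+Q\,.
\label{Eq::rho}
\end{equation}
For Eq.~(\ref{Eq::GLE}),
\begin{equation}
Q=2A'^2+s\int K(y)[A(x+y)-A(x)]^2dy\,.
\label{Eq::Q}
\end{equation}

For a front we write $w=U'$ and $\cL=\cD+2-3\rho$, so that $\cL w=0$. Any bounded solution of $\cL\phi=0$ is $O(e^{-a\abs{x}})$ for $a<a_0$. Indeed, put $S_j=\sup\,\min(e^{a\abs{x}},j)\abs{\phi}$. Since $\phi=3G*(\rho\phi)$ and $\rho\to0$ at infinity, $S_j\le S_j/2+C$ with $C$ independent of $j$. Thus $w$, $\rho$ and all their derivatives decay exponentially. Below, $c$ and $C$ denote positive constants that may change from line to line.

\section{Comparison of steady states}
\label{Sect::comparison}

In this section we suppose that $G>0$. Since $\abs{f}\le2$ on $[-2,2]$, Eq.~(\ref{Eq::integral}) shows that $\sup\abs{A}\le2$ implies $\sup\abs{A}\le1$. On $[-1,1]$ the function $f$ is strictly increasing, which allows the use of the sliding method \cite{BN91}.

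Let $U$ be a front and $A$ a steady state with $A(+\infty)=1$, both with values in $[-1,1]$. Put $D_\tau(x)=U(x-\tau)-A(x)$. Choose $\delta>0$ such that $f'(u)\le1$ for $1-\delta\le\abs{u}\le1$. Choose $X$ such that $A\ge1-\delta$ for $x\ge X$ and $U\le-1+\delta$ for $x\le-X$.

Assume that $D_\tau\le0$ on $[\tau-X,X]$. Wherever $D_\tau>0$, both profiles are then within $\delta$ of the same HSS. Hence $f(U(x-\tau))-f(A(x))\le\max(D_\tau,0)$ everywhere. By (\ref{Eq::integral}) the supremum of $\max(D_\tau,0)$ is at most half of itself, so $D_\tau\le0$ on the whole line.

The set of $\tau$ with $D_\tau\le0$ is therefore closed and contains all $\tau>2X$. At any point of this set, $G>0$ implies that either $D_\tau\equiv0$ or $D_\tau<0$ everywhere. In the second case the point is interior, by the previous paragraph. So either $A$ is a translate of $U$, or $D_\tau\le0$ for all $\tau$, which forces $A\equiv1$. Taking $A=U$, the set contains every $\tau>0$. We have shown:

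{\bf Result 1.} {\it Let $G>0$ and let $U$ be a front with $\abs{U}\le2$. Then $\abs{U}\le1$ and $w\ge0$. Any steady state with $\abs{A}\le2$ and $A(+\infty)=1$ is either constant or a translate of $U$. In particular there is no LS with $\abs{A}\le2$.}

\section{The principal front}
\label{Sect::front}

When $G$ changes sign, $w$ need not be positive. We look instead for positivity in Fourier space, an idea used for solitary waves by Albert \cite{Albert92}. His argument relies on a focusing nonlinearity, whereas the cubic term here has the opposite sign. The identity derived next overcomes this obstacle. We call an odd front {\it principal} if $g\equiv\hat w\ge0$. Note that $g(0)=2$.

\subsection{Positivity in Fourier space}

Let $U$ be any odd front, and write $p=k-l$. The transform of $Q$ is
\begin{align}
\hat Q(k)&=\frac1{2\pi}\int B_1\,g(l)g(p)\,dl\,,\nonumber\\
B_1&=\frac{m(l+p)-m(l)-m(p)}{lp}\,.
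\end{align}
For the differential part of $\cD$ this is the Leibniz rule. For the kernel it follows from (\ref{Eq::Q}), because $U(x+y)-U(x)$ has transform $(e^{ily}-1)g(l)/(il)$.

Next, Eq.~(\ref{Eq::steady}) gives $(\rho^2)'=-4w\,\cD U$, and $\cD U$ has transform $-in(l)g(l)$. Symmetrizing in $l$ and $p$,
\begin{equation}
\widehat{\rho^2}(k)=\frac1{\pi}\int B_2\,g(l)g(p)\,dl\,,\quad
B_2=\frac{n(l)+n(p)}{l+p}\,.
\end{equation}
With $B=B_1+4B_2$, Eq.~(\ref{Eq::rho}) and $\cL w=0$ become the closed system
\begin{align}
[m(k)+2]\,\hat\rho(k)&=\frac1{2\pi}\int B(l,p)\,g(l)g(p)\,dl\,,\label{Eq::sysrho}\\
[m(k)+2]\,g(k)&=\frac3{2\pi}\int\hat\rho(k-l)\,g(l)\,dl\,.\label{Eq::sysg}
\end{align}

For an admissible symbol both $B_1$ and $B_2$ are nonnegative. Indeed, $B_2$ is a difference quotient of the odd nondecreasing function $n$. For $l,p>0$ one has $m(l+p)=(l+p)n(l+p)\ge m(l)+m(p)$, and the case $l,p<0$ follows by symmetry. For $lp<0$ the numerator of $B_1$ is nonpositive, because $\abs{l+p}\le\max(\abs{l},\abs{p})$. Moreover $B_1$ and $B_2$ are averages of $m''$ and $n'$ over arguments of size at most $\abs{l}+\abs{p}$. Therefore
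\begin{equation}
0\le B\le C\omega(l)\omega(p)\,,\qquad\omega(k)=(1+\abs{k})^{2d-2}.
\label{Eq::Bbound}
\end{equation}

Now let $U$ be principal. Equation (\ref{Eq::sysrho}) gives $\hat\rho\ge0$. Hence $\abs{\rho(x)}<\rho(0)=1$ for $x\ne0$, that is,
\begin{equation}
0<U(x)<\sqrt2\qquad(x>0).
\label{Eq::Ubound}
\end{equation}
By (\ref{Eq::rho}), $\hat\rho(0)\ge\int\rho^2>0$, so $\hat\rho>0$ on some interval $(-\delta,\delta)$. By (\ref{Eq::sysg}) the set where $g>0$ contains its own $\delta$-neighborhood. Thus $g>0$ everywhere.

For $\phi\in H^d$ put $h=\hat\phi/g$. Using (\ref{Eq::sysg}) to eliminate $m+2$ one finds
\begin{align}
\langle\phi,\cL\phi\rangle=\frac3{8\pi^2}\iint&\hat\rho(k-l)\,g(k)g(l)\nonumber\\
&\times\abs{h(k)-h(l)}^2dk\,dl\,.
\label{Eq::ground}
\end{align}
So $\cL\ge0$, and the form vanishes only on multiples of $w$. Since the essential spectrum of $\cL$ is $[2,\infty)$,
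\begin{equation}
\langle\phi,\cL\phi\rangle\ge c\norm{\phi}_{H^d}^2-C\langle\phi,w\rangle^2 .
\label{Eq::gap}
\end{equation}

\subsection{Local continuation}

Consider Eq.~(\ref{Eq::integral}) for $U+\phi$, with $U$ principal and $\phi$ odd and continuous, in the norm $\sup e^{a\abs{x}}\abs{\phi}$, $0\le a<a_0$. Its linearization $\phi\mapsto\phi-3G*(\rho\phi)$ is the identity plus a compact operator. It is injective, since bounded solutions of $\cL\phi=0$ decay and are therefore multiples of the even function $w$. By the implicit function theorem the front continues to nearby symbols, analytically in their (possibly complex) parameters. The continuation is locally unique in the uniform norm. The slope $w=G'*f(U)$ is analytic in the same weighted norms, so $g$ varies continuously in the uniform norm.

The continued front remains principal as long as the symbol is admissible. To see this, let $g_-$ and $\hat\rho_-$ denote negative parts and put $\norm{g}_\omega=\int\omega\abs{g}dk$. This norm is locally bounded because $\abs{g}\le3\norm{\rho w}_1/(m+2)$. From (\ref{Eq::sysrho}) and (\ref{Eq::Bbound}),
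\begin{equation}
\norm{\hat\rho}_1\le C\,,\qquad\norm{\hat\rho_-}_1\le C\norm{g_-}_\omega\,.
\end{equation}
Then (\ref{Eq::sysg}) gives
\begin{align}
\norm{(m+2)g_-}_1&\le C\big(\norm{\hat\rho}_1\norm{g_-}_1+\norm{\hat\rho_-}_1\norm{g}_1\big)\nonumber\\
&\le C\norm{g_-}_\omega\,.
\label{Eq::negative}
\end{align}
Since $(m+2)/\omega\to\infty$, we can fix $k_*$ such that $m+2\ge2C\omega$ for $\abs{k}\ge k_*$. For symbols close enough to the initial one, $g$ is still positive on $[-k_*,k_*]$. Then (\ref{Eq::negative}) forces $g_-=0$.

\subsection{Global continuation}

Let $m_0$ and $m_1$ be admissible and of the same order. Then $m_t=(1-t)m_0+tm_1$ is admissible for $0\le t\le1$. Suppose that a principal front for $m_0$ has been continued over $0\le t<t_*\le1$. Its energy is
\begin{equation}
E=\frac1{4\pi}\int\frac{m_t\,g^2}{k^2}dk+\frac14\int\rho^2dx\,.
\end{equation}
As the front is a critical point of the energy,
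\begin{equation}
\frac{dE}{dt}=\frac1{4\pi}\int\frac{(m_1-m_0)\,g^2}{k^2}dk\le\frac Et\,.
\end{equation}
Thus $\norm{\rho}_2$ stays bounded as $t\to t_*$.

By (\ref{Eq::Ubound}) and (\ref{Eq::integral}), the fronts $U_j$ along some sequence $t_j\to t_*$ converge locally, with their derivatives, to an odd steady state $U_*$. It is nonnegative for $x>0$ and has $\rho_*\in L^2$, so it is a front. It is principal, because a pointwise limit of positive definite functions is positive definite.

We claim that the convergence is uniform. Otherwise, for some $x_j\to+\infty$, a subsequence of $U_j(x+x_j)$ converges locally to a steady state $\tilde U\ge0$ with $\tilde U\not\equiv1$. Here $\tilde\rho\in L^2$, hence $1-\tilde U\in L^2$, and by the equation $\tilde w=\tilde U'\in H^d$. The transforms of $\tilde\rho$ and $\rho_*$ are the weak $L^2$ limits of $e^{ikx_j}\hat\rho_j$ and of $\hat\rho_j\ge0$. So the modulus of the first is at most $\hat\rho_*$.

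Let $\tilde g$ be the transform of $\tilde w$, and define $\psi$ by $\hat\psi=\abs{\tilde g}$. Writing both quadratic forms in Fourier space,
\begin{equation}
0\le\langle\psi,\cL_*\psi\rangle\le\langle\tilde w,\tilde\cL\tilde w\rangle=0\,.
\end{equation}
By (\ref{Eq::ground}), $\abs{\tilde g}=\theta g_*$ for a constant $\theta$. But $\tilde g/k\in L^2$ while $g_*(0)=2$, so $\theta=0$ and $\tilde U\equiv1$, a contradiction. The claim follows, and by local uniqueness the branch joins the local branch through $U_*$. Hence it extends to $t=1$.

It remains to give starting points. For $d=1$ take $m_0=k^2$ and $U=\tanh(x/\sqrt2)$. For $d=3$ take
\begin{align}
m_0+2&=(k^2+16)(k^2+36)(k^2+280)/80640\,,\nonumber\\
U&=\tfrac32\tanh x-\tfrac12\tanh^3x\,.
\end{align}
To check the latter, put $e_j=\tanh x\,{\rm sech}^{2j}x$, so that $e_j''=4j^2e_j-(2j+1)(2j+2)e_{j+1}$ and $U=e_0+e_1/2$. Both $(\cD+2)U$ and $f(U)$ equal $2e_0+e_1+\frac34e_2+\frac58e_3+\frac18e_4$.

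In both cases $w$ is proportional to an integer power of a hyperbolic secant, so $g>0$. Also $G>0$, being a convolution of exponentials. By (\ref{Eq::Ubound}) and Result 1 these symbols have no other principal front. Any principal front can be continued back to one of them, and distinct branches cannot merge. Therefore:

{\bf Result 2.} {\it Every admissible symbol has exactly one principal front. It depends analytically on the parameters, and satisfies $\abs{\rho}\le1$, $g>0$ and the stability estimate (\ref{Eq::gap}).}

\section{Front tails and pinning}
\label{Sect::pinning}

\subsection{Eigenvalues present in the tail}

Let $q\in(0,\infty]$ be the decay rate of the principal front, the supremum of the $a$ for which $e^{a\abs{x}}w$ is bounded. From $\cL w=0$,
\begin{equation}
\int we^{\lambda x}dx=-\frac{N(\lambda)}{\Delta(\lambda)}\,,\quad N(\lambda)=3\int\rho\,w\,e^{\lambda x}dx\,.
\label{Eq::N}
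\end{equation}
The left side is analytic for $\abs{\re\lambda}<q$. The function $N$ is analytic for $\abs{\re\lambda}<2q$ and bounded in smaller strips, while $1/\Delta=O(\abs{\lambda}^{-2})$ at infinity in such strips. If $q$ is finite, we may therefore shift the inversion contour past $\re\lambda=q$. By the definition of $q$, $N/\Delta$ has at least one pole on this line, and it has finitely many. We call these poles $\lambda_j$ the {\it tail eigenvalues}.

Assume in the rest of this section that $q<\infty$ and that the $\lambda_j$ are simple zeros of $\Delta$. Then $N(\lambda_j)\neq0$. Collecting residues gives $w=O(e^{-q\abs{x}})$ and, after integration, for some $0<\delta<q$,
\begin{equation}
v(x)\equiv1-U(x)=\sum_j\frac{N(\lambda_j)e^{-\lambda_jx}}{\lambda_j\Delta'(\lambda_j)}+O(e^{-(q+\delta)x}).
\label{Eq::tail}
\end{equation}
Since $v$ is bounded, this estimate also holds for $x<0$.

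\subsection{Interaction of two fronts}

We use a Lyapunov-Schmidt reduction, as is customary for weakly interacting structures \cite{Sandstede98,EiIshii}. For large $L$ let $U_{1,2}$, $v_{1,2}$, $w_{1,2}$ and $\rho_{1,2}$ be the functions $U$, $v$, $w$ and $\rho$ evaluated at $L/2\pm x$. Put $\bar A_L=U_1+U_2-1$. Its residual is
\begin{equation}
R=\cD\bar A_L-\bar A_L+\bar A_L^3=3\rho_1v_2-3v_1v_2^2\,,
\end{equation}
and $\norm{R}_2=O(\epsilon_L)$ with $\epsilon_L=L^{1/2}e^{-qL}$.

Take a smooth partition $\chi_1^2+\chi_2^2=1$ that varies on the scale $L$, with $\chi_1=1$ for $x\le-L/4$ and $\chi_2=1$ for $x\ge L/4$. Splitting $\langle\phi,\cD\phi\rangle$ into the contributions of $\chi_1\phi$ and $\chi_2\phi$ costs $O(L^{-1})\norm{\phi}^2_{H^d}$. On the support of $\chi_i$, $\bar A_L-U_i$ is exponentially small. Applying (\ref{Eq::gap}) to each piece, the second variation of $\cF$ at $\bar A_L$ is at least $c\norm{\phi}_{H^d}^2$ for $\phi\perp w_1,w_2$, uniformly in large $L$.

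On this subspace $\cF[\bar A_L+\phi]$ is thus uniformly convex in a ball of fixed radius. It has a single critical point $\phi_L$ there, which is a minimum, and $\norm{\phi_L}_{H^d}=O(\epsilon_L)$. By uniqueness $\phi_L$ is even. So $A_L=\bar A_L+\phi_L$ satisfies
\begin{equation}
\cD A_L-A_L+A_L^3=b(L)\,(w_1+w_2)
\label{Eq::reduced}
\end{equation}
for a scalar $b(L)$.

The potential $V(L)=\cF[A_L]$ is analytic. Indeed, differentiate $U'=G'*f(U)$ and $w'=3G'*(\rho w)$ repeatedly. This bounds $\sup\abs{U^{(j)}}$ and $\norm{w^{(j)}}_2$ by the $j$th derivatives at the origin of the analytic solutions of $y'=C(3y+y^3)$ and $z'=3C(1+y^2)z$, with $y(0)=\sup\abs{U}$ and $z(0)=\norm{w}_2$. Hence $\bar A_L$ and $w_{1,2}$ are analytic in $L$, and so is $\phi_L$ by the implicit function theorem.

Differentiating $\langle\phi_L,w_1+w_2\rangle=0$ gives $\langle\partial_L\phi_L,w_1+w_2\rangle=O(\epsilon_L)$. Since $\partial_L\bar A_L=(w_1+w_2)/2$,
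\begin{equation}
V'=b\,\big[\tfrac12\norm{w_1+w_2}_2^2+O(\epsilon_L)\big].
\end{equation}
Thus $A_L$ is a steady state exactly when $V'(L)=0$. Projecting (\ref{Eq::reduced}) on $w_1$,
\begin{align}
\tfrac b2\norm{w_1+w_2}_2^2={}&\langle R,w_1\rangle+3\langle\phi_L,(\bar A_L^2-U_1^2)w_1\rangle\nonumber\\
&+O(\epsilon_L^2)\,.
\end{align}
The second term and $\langle v_1v_2^2,w_1\rangle$ are both $O(\epsilon_L^2)$. What remains is $3\int\rho(y)w(y)v(L-y)dy$. Inserting (\ref{Eq::tail}),
\begin{equation}
V'(L)=\sum_j\frac{N(\lambda_j)^2}{\lambda_j\Delta'(\lambda_j)}\,e^{-\lambda_jL}+O(e^{-(q+\delta)L})\,.
\label{Eq::force}
\end{equation}

Finally, the Gram matrix of $w_1,w_2$ is uniformly invertible for large $L$. So any field within a fixed small $H^d$ distance of $\bar A_L$ can be written, after a small translation, as $\bar A_{L'}+\phi$, with $L'$ near $L$ and $\phi$ small and orthogonal to the corresponding $w_1,w_2$. We call a steady state of this kind a {\it two-front LS}. It must equal $A_{L'}$ with $V'(L')=0$. In general $\cF[\bar A_{L'}+\phi]\ge V(L')$, with equality only for $\phi=\phi_{L'}$. Hence strict local minima of $V$ give stable LSs.

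If no $\lambda_j$ is real, $e^{qL}$ times the sum in (\ref{Eq::force}) is a nonzero trigonometric sum with zero mean. Its upper limit is positive and its lower limit is negative. The analytic function $V'$ therefore passes from negative to positive values at infinitely many isolated zeros. If instead the only $\lambda_j$ is real, $V'\ne0$ for large $L$. In summary:

{\bf Result 3.} {\it Let $q<\infty$ and let the tail eigenvalues be simple. If none is real, there are infinitely many stable two-front LSs, with widths tending to infinity. If the only one is real, there are no two-front LSs beyond some finite width.}

\section{The Belyakov-Devaney transition}
\label{Sect::BD}

Let the coupling be repulsive, let $K$ be rapidly decaying, and put $r=-s$. Then
\begin{equation}
\Delta(\lambda)=\lambda^2-2-r\int K(y)(\cosh\lambda y-1)\,dy\,.
\end{equation}
Since $\Delta(0)<0$, real eigenvalues exist exactly when
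\begin{equation}
r\le r_{\rm BD}\equiv\max_{\lambda>0}\frac{\lambda^2-2}{\int K(y)(\cosh\lambda y-1)\,dy}\,.
\label{Eq::rBD}
\end{equation}
At $r_{\rm BD}$ there is a real double zero, so this is the BD transition. From $\cosh u-1\ge u^2/2$ one has $0<r_{\rm BD}<2/M_2$.

\subsection{Absence of localized structures before the transition}
\label{Sect::before}

Let $r\le r_{\rm BD}$ and let $q_1$ be the smallest positive zero of $\Delta$. Real characteristic roots have been used to obtain monotone integral equations for nonlocal monostable fronts \cite{Trofimchuk}. Here they lead to an explicit factorization. Subtracting $\Delta(q_1)=0$ and using
\begin{equation}
\frac{\cosh\lambda y-\cosh q_1y}{\lambda^2-q_1^2}=\int_0^y\cosh\lambda x\,\frac{\sinh q_1(y-x)}{q_1}\,dx\,,\nonumber
\end{equation}
we obtain
\begin{align}
m(k)+2&=(k^2+q_1^2)\,[1-\hat J(k)]\,,\label{Eq::factor}\\
J(x)&=\frac r{q_1}\int_{\abs{x}}^\infty K(y)\sinh q_1(y-\abs{x})\,dy\ge0\,.\nonumber
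\end{align}
Setting $k=0$ gives $\int J=1-2/q_1^2<1$. So $1/(1-\hat J)=\sum_{j\ge0}\hat J^j$ is the transform of a positive measure, and $G>0$.

The factorization also excludes a crossover. Since $\Delta<0$ on $[0,q_1)$, one has $\int Je^{q_1x}dx\le1$. Hence $\abs{\int Je^{\lambda x}dx}<1$ for $\abs{\re\lambda}\le q_1$, $\lambda\ne\pm q_1$, and the real doublet $\pm q_1$ is strictly leading.

To apply Result 1 we must rule out steady states of large amplitude. For an even function $h$ define $Th(x)=\int_{\abs{x}}^\infty yh(y)dy$, whose transform is $-\hat h'(k)/k$. The Cauchy-Schwarz inequality gives $[A(x+y)-A(x)]^2\le y\int_0^yA'(x+u)^2du$. By (\ref{Eq::Q}), every steady state then satisfies $Q\ge2A'^2-r(TK)*A'^2$. From (\ref{Eq::rho}) and $G>0$,
\begin{equation}
\rho\ge2G*\rho^2+H*A'^2\,,\qquad H=2G-rG*TK\,.
\end{equation}
The transform of $H$ is given by the logarithmic derivative of (\ref{Eq::factor}):
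\begin{equation}
\hat H=\frac{m'(k)}{k\,[m(k)+2]}=\frac2{k^2+q_1^2}+\frac{\widehat{TJ}}{1-\hat J}\,.
\end{equation}
Both terms are transforms of nonnegative functions. Thus $H\ge0$ and $\rho\ge0$, so every steady state has $\abs{A}\le1$. Results 1 and 2 now show that there is no LS.

\subsection{Existence beyond the transition}

For $r_{\rm BD}<r\le2/M_2$ there are no real eigenvalues. Result 3 then applies unless a tail eigenvalue is multiple or $q=\infty$.

A nonreal multiple eigenvalue requires $r$ to be a critical value of the nonconstant meromorphic function maximized in (\ref{Eq::rBD}). There are only countably many such values.

To treat $q=\infty$, note that by Result 2 the front $U(x;r)$ is analytic in $r$ and uniformly bounded on a convex complex neighborhood of $[0,2/M_2]$. The functions
\begin{equation}
h_j(r)=j^{-1}\ln\abs{1-U(j;r)}\,,\qquad j=1,2,\dots
\end{equation}
are subharmonic there and bounded above by $C/j$. Let $Z$ be the Borel set of $r\in[0,2/M_2]$ where $h_j\to-\infty$. It contains all $r$ with $q=\infty$. It does not contain $r=0$, where $U=\tanh(x/\sqrt2)$ and $h_j\to-\sqrt2$.

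Suppose that $Z$ has positive Hausdorff dimension. By Frostman's lemma it carries a nonzero measure of finite logarithmic energy. By Egorov's theorem it then contains a compact set of positive capacity on which $h_j\to-\infty$ uniformly. Such a set has positive harmonic measure as seen from $r=0$, so the two-constant theorem \cite{Ransford} gives $h_j(0)\to-\infty$. This contradiction shows that $Z$ has dimension zero. Altogether:

{\bf Result 4.} {\it Consider Eq.~(\ref{Eq::GLE}) with any rapidly decaying repulsive kernel. For $0<r\le r_{\rm BD}$ the front is unique up to translation and monotonic, and there is no LS. For all $r_{\rm BD}<r\le2/M_2$ outside a set of Hausdorff dimension zero, there are infinitely many stable LSs.}

\subsection{Gaussian and exponential kernels}

For $\hat K=e^{-\sigma^2k^2/2}$ the exceptional set is empty. First, $\Delta=\Delta'=0$ implies $\lambda^2=2-r+2/\sigma^2$. A multiple eigenvalue would thus be real or purely imaginary, and neither kind exists for $r_{\rm BD}<r\le2/\sigma^2$.

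Second, suppose that $q=\infty$. Plancherel's theorem on the line ${\rm Im}\,k=a$, applied to $(\cD+2)w=3\rho w$ with $\abs{\rho}\le1$, gives
\begin{equation}
\inf_{{\rm Im}\,k=a}\abs{m(k)+2}\le3\quad\text{for every }a.
\label{Eq::line}
\end{equation}
Write $m+2=P(1+\zeta)$ with $P=k^2+2-r$ and $\zeta=re^{-\sigma^2k^2/2}/P$. Let $k=u+ia$ with $a$ large and, by symmetry, $u\ge0$. Then $\abs{P}\ge a^2/2$. At points where $1/2\le\abs{\zeta}\le2$ one has $0<a^2-u^2=O(\ln a)$. There $P=2ia^2[1+o(1)]$ and
\begin{equation}
\sigma^2a(a-u)=\ln(2a^2/r)+\ln\abs{\zeta}+o(1)\,.\nonumber
\end{equation}
Since $\arg\zeta=-\sigma^2au-\pi/2+o(1)$, this gives
\begin{equation}
\arg\zeta=-\Big[\sigma^2a^2-\ln\frac{2a^2}r+\frac\pi2\Big]+\ln\abs{\zeta}+o(1)\,.\nonumber
\end{equation}
Choose a large $a$ for which the bracket is a multiple of $2\pi$. As $\ln2<\pi/2$, $\re\zeta>0$ at all such points. Hence $\abs{1+\zeta}\ge1/2$ and $\abs{m+2}\ge a^2/4$ on the whole line, contradicting (\ref{Eq::line}).

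With $\eta=r\sigma^2/2\le1$, the maximum of $\Delta$ on the real axis is $2(\eta-1-\ln\eta-\sigma^2)/\sigma^2$. Restoring $\mu$ we obtain:

{\bf Result 5.} {\it For the Gaussian kernel with $0<\eta\le1$, LSs exist if and only if (\ref{Eq::gauss}) holds, and then infinitely many of them are stable.}

The exponential kernel $K=e^{-\abs{x}/\ell}/2\ell$, related to the system of Ref.~\cite{ChenSere}, can be treated in the same way. Here $\eta=r\ell^2$, and the eigenvalues solve $\ell^2\lambda^4-(1+2\ell^2-\eta)\lambda^2+2=0$. Since $m$ is rational and grows like $k^2$, (\ref{Eq::line}) fails and $q<\infty$. For $(1-\sqrt2\ell)^2<\eta\le1$ the eigenvalues form one simple quartet, so there are infinitely many stable LSs. If $2\ell^2<1$ and $\eta\le(1-\sqrt2\ell)^2$, then $q_1<1/\ell$. The integrals of Sect.~\ref{Sect::before} converge, and there is no LS.

\section{The crossover}
\label{Sect::crossover}

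Near a crossover, real and complex eigenvalues compete. Suppose that the leading eigenvalues form a single simple doublet or quartet, containing $\lambda_0$ with $\re\lambda_0>0$. If $N(\lambda_0)\ne0$, they supply the tail eigenvalues. By Result 3, arbitrarily wide two-front LSs then exist if and only if $\lambda_0$ is not real. We now show that $N(\lambda_0)\ne0$ is the generic situation.

\subsection{Kernels with attractive and repulsive regions}

Let $K$ be rapidly decaying with $\inf n'>0$, and suppose that $N(\lambda_0)=0$. Then $q>\re\lambda_0$, so the odd function $\psi=\cL^{-1}(\rho\sinh\lambda_0x)$ is a nonzero element of $L^2$.

Add $\epsilon K_\xi$ to $sK$, where $\hat K_\xi=e^{-k^2/2}\cos\xi k$. The symbol stays admissible for small $\epsilon$. At $\epsilon=0$ one has $\cL\,\partial_\epsilon U=K_\xi*U-U$. Writing $N=\int[f(U)]'e^{\lambda x}dx$ and including the displacement of $\lambda_0$,
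\begin{align}
\frac{dN(\lambda_0)}{d\epsilon}={}&3\lambda_0\int\psi\,(U-K_\xi*U)\,dx\nonumber\\
&+\frac{N'(\lambda_0)}{\Delta'(\lambda_0)}\big(1-e^{\lambda_0^2/2}\cosh\xi\lambda_0\big).
\end{align}
Differentiate twice in $\xi$. The first term becomes a nonzero multiple of the cosine transform of the even integrable function $k\hat\psi ge^{-k^2/2}$. It is bounded, and it is not identically zero because $g>0$. The second term becomes either zero or unbounded. The two cannot cancel, so $dN(\lambda_0)/d\epsilon\ne0$ for some $\xi$. The degeneracy is therefore removed by an arbitrarily small change of the kernel.

\subsection{Unfolding of the sextuple zero}

For Eq.~(\ref{Eq::sixth}) one has $n'=-\alpha-3\beta k^2+5k^4$. The interior of the admissible set is
\begin{equation}
\alpha<-\tfrac9{20}\,[\max(\beta,0)]^2 .
\label{Eq::SZset}
\end{equation}
This condition is unaffected by the rescaling of $\mu$. For $\mu>0$ and $\beta<0$ it contains the cusp, both BD lines and the whole crossover line of Ref.~\cite{PartI}. As there, regions 3 and 4 are those with one real doublet and one quartet, led by the quartet and by the doublet respectively. Region 7 has three real doublets.

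In regions 3 and 4 we can write
\begin{equation}
m+2=(k^2+\nu\kappa)(k^4+2\gamma\kappa k^2+\kappa^2)\,,
\end{equation}
with $\nu>0$, $\abs{\gamma}<1$, and $\kappa$ fixed by $\nu\kappa^3=2$. The quartet has $(\re\lambda)^2=\kappa(1+\gamma)/2$. So region 3 is $\gamma<2\nu-1$ and region 4 is $\gamma>2\nu-1$. Condition (\ref{Eq::SZset}) reads
\begin{equation}
1+2\nu\gamma+3(\nu+2\gamma)y+5y^2>0\quad\text{for all }y\ge0\,.
\end{equation}
It holds for $\gamma\ge0$ and is preserved when $\gamma$ increases. On the crossover $\gamma=2\nu-1$ it reduces to $\nu\ge2/5$ or $145\nu^2-140\nu+16<0$, which is a single interval of $\nu$. By increasing $\gamma$, and if necessary moving alongside the crossover, any point can be joined to the convex part $\gamma\ge0$ of its region. Thus each region meets (\ref{Eq::SZset}) in a connected open set, on which $N(\lambda_0)$ is real analytic by Result 2.

Both sets border on the BD line $\gamma=1$. There all eigenvalues are real and $G>0$. By Result 1, $\rho\ge0$ and $w\ge0$, so $N(\lambda_0)>0$. By continuity $N(\lambda_0)$ does not vanish identically in either set, and its zeros have measure zero. In region 7, $G>0$ and Result 1 applies directly. Hence:

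{\bf Result 6.} {\it Consider Eq.~(\ref{Eq::sixth}) under condition (\ref{Eq::SZset}). At almost every point of region 3 there are infinitely many stable two-front LSs, of unbounded width. At almost every point of region 4 the width of two-front LSs is bounded. In region 7 there is no LS with $\abs{A}\le2\sqrt\mu$.}

\section{Discussion}
\label{Sect::discussion}

The two routes from monotonic to oscillatory tails found in Ref.~\cite{PartI} have different nonlinear meanings. For rapidly decaying repulsive kernels only the BD route is available. It separates a regime with no LS at all from one with infinitely many stable LSs. The crossover was described in Ref.~\cite{PartI} as gradual, since oscillations near the front core appear before it. Result 6 is compatible with LSs of moderate width in region 4, but it shows that the crossover is the exact boundary of the family of arbitrarily wide ones.

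The analysis has three limits. First, condition (\ref{Eq::admissible}) covers the entire BD line of repulsive kernels and extends up to $s_{\rm QZ}$, but we have proved nothing for strengths between $s_{\rm QZ}$ and the MI. Second, for a general repulsive kernel we do not know whether the exceptional set in Result 4 is empty, as it is for the Gaussian. Third, the system (\ref{Eq::sysrho})--(\ref{Eq::sysg}) relies on the cubic nonlinearity, so other bistable models would need a different proof that the front is nondegenerate.

\end{document}
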